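# Commuting channels and unitary extensions in cyclic quantum causal models

Claude

*Autonomous unpublished manuscript*

**Abstract:** A quantum causal model on a directed graph $G$, possibly with circuits, is a process matrix that factors into commuting channels, one for each vertex, fed by the predecessors of that vertex. We consider the following problem of Barrett, Lorenz and Oreshkov: does every such model come from a unitary process with the same causal constraints and an independent source of noise at each vertex? Our main result is that it does, for every $G$. We also prove the classical version of this statement, and a conjecture of Tselentis and Baumeler describing the graphs that carry a faithful model.

## 1 Introduction

Process matrices were introduced by Oreshkov, Costa and Brukner [9] to describe quantum laboratories that exchange systems without a predefined causal order. Barrett, Lorenz and Oreshkov [5] used them to extend quantum causal models [1, 4] from acyclic graphs to arbitrary directed graphs. In the acyclic case, the theory rests on an equivalence between a factorization property and the existence of an underlying unitary dynamics. In the general case, they proved one implication and left the other as a hypothesis. We first recall the notions involved.

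Let $V=\{1,\dots,n\}$. Each vertex $k\in V$ has an *input space* $I_k$ and an *output space* $O_k$, which are finite-dimensional Hilbert spaces with fixed orthonormal bases. We set $I=\bigotimes_k I_k$ and $O=\bigotimes_k O_k$. The algebra of operators on a space $H$ is denoted by $L(H)$, and an operator on a tensor factor is identified with its extension by the identity.

A channel from $O$ to $I$ is described by its *dual*, a unital completely positive map $\Phi:L(I)\to L(O)$. It is also described by its *Choi operator* $W\in L(I\otimes O)$, defined by

$$\operatorname{Tr}_I(XW)=\Phi(X)^{\mathsf T}\qquad (X\in L(I)).$$

The channel is a *process* if

$$\operatorname{Tr}\big(W(M_1\otimes\cdots\otimes M_n)\big)=1$$

for all positive semidefinite $M_k\in L(I_k\otimes O_k)$ with $\operatorname{Tr}_{O_k}M_k=1$. In other words, the total probability is one whatever channel each vertex applies from its input to its output. For a deterministic classical channel, this means that every choice of local functions closes the loop with exactly one fixed point [7].

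Let $G$ be a directed graph on $V$, and let $\mathrm{Pa}(k)$ be the set of predecessors of $k$. A process $W$ is *Markov for $G$* if

$$W=\rho_1\rho_2\cdots\rho_n,$$

where $\rho_k$ is the Choi operator of a channel from $\bigotimes_{l\in \mathrm{Pa}(k)}O_l$ to $I_k$, and the $\rho_k$ commute pairwise. Such a factorization is a *quantum causal model* on $G$.

Now add to $V$ some *roots* $\lambda_1,\dots,\lambda_n$, with one-dimensional inputs and with outputs $\Lambda_1,\dots,\Lambda_n$. Add also a *leaf*, with input $F$ and one-dimensional output, and set $\Lambda=\bigotimes_k\Lambda_k$. A *unitary process* is a unitary $U:O\otimes\Lambda\to I\otimes F$ whose channel is a process on these $2n+1$ vertices. A vertex *influences* $k\in V$ if some operator of $U^\dagger L(I_k)U$ acts nontrivially on its output space. A process with dual $\Phi$ is *compatible with $G$* if there are a unitary process $U$ and states $\sigma_k$ on $\Lambda_k$ such that:

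- (a) $\Phi(X)=\operatorname{Tr}_\Lambda\big((\sigma_1\otimes\cdots\otimes\sigma_n)\,U^\dagger XU\big)$ for all $X\in L(I)$;
- (b) each $k\in V$ is influenced only by vertices of $\mathrm{Pa}(k)\cup\{\lambda_k\}$.

**Theorem 1 (Barrett, Lorenz and Oreshkov, 2019 [4])**

*If $G$ has no circuit, then a process is Markov for $G$ if and only if it is compatible with $G$.*

**Theorem 2 (Barrett, Lorenz and Oreshkov, 2021 [5])**

*For every directed graph $G$, a process that is compatible with $G$ is Markov for $G$.*

The converse of Theorem 2 is the hypothesis put forward in [5]. To our knowledge it has remained open.

**Question 1** *Is a process that is Markov for a directed graph $G$ always compatible with $G$?*

The methods of [1, 4] give a unitary *channel* satisfying (a) and (b). The difficulty is that this channel must be a *process*. The total probability must then be one for all states of the roots, whereas $W$ only describes what happens for the states $\sigma_k$. Without circuits this is automatic, but with circuits it is not. Our main result answers the question in full.

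**Theorem 3** *For every directed graph $G$, a process that is Markov for $G$ is compatible with $G$.*

So the equivalence of Theorem 1 holds for all directed graphs. In particular, every quantum causal model satisfies the purification postulate of Araújo, Feix, Navascués and Brukner [3]. This is not true of arbitrary processes: the one constructed in [9] has no unitary extension at all [3].

A process is *classical* if $W$ is diagonal, and we then write $\kappa(i\mid o)$ for its diagonal entries. Only the diagonals of the $M_k$ matter in this case, and these are the stochastic matrices, so we recover the classical processes of Baumeler and Wolf [6]. The classical counterpart of Question 1 is stated in [5] as a separate hypothesis, since the extension must then be classical too. It also holds.

**Theorem 4** *Let $\kappa$ be a classical process of the form $\kappa(i\mid o)=\prod_k P_k(i_k\mid o_{\mathrm{Pa}(k)})$, where the $P_k$ are conditional distributions. Then $\kappa$ is compatible with $G$, with a permutation matrix for $U$ and diagonal states $\sigma_k$. In particular, $\kappa$ is a convex combination of deterministic processes.*

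Here again the factorization cannot be dropped, since some classical processes are not mixtures of deterministic ones [6].

Our last result describes the graphs that occur. A quantum causal model is *faithful* if $\rho_k$ acts nontrivially on $O_l$ for every arc $l\to k$. Tselentis and Baumeler [13] proved that the graph of a faithful model satisfies the first condition below, which they call *siblings-on-cycles*. They proposed a model for each such graph and conjectured that it is always a process. They proved this when all circuits are chordless.

**Theorem 5** *For a directed graph $G$ on $V$, the following are equivalent.*

1. *Every circuit of $G$ contains two distinct vertices with a common predecessor.*
2. *There is a faithful quantum causal model on $G$.*
3. *There is a unitary process satisfying (b) in which $l$ influences $k$ for every arc $l\to k$.*

The idea behind Theorems 3 and 4 comes from Richard's work on fixed points of non-expansive Boolean networks [10]. There, a pair of points "in opposition" is pushed into smaller and smaller faces of the cube, until only antipodal pairs can be in opposition. The structure of the remaining face is then forced. Related minimal-face arguments appear in [8, 11]. We carry this argument over to operators. On a minimal face, an alternating sum loses all its terms except the antipodal one, and this converts the linear conditions that define a process into commutation relations. The latter survive when one passes to generated algebras, which is what a unitary extension requires.

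Section 2 collects notation and a linear criterion for processes. Theorems 3, 4 and 5 are proved in Sections 3, 4 and 5. The proofs do not use Theorems 1 and 2.

## 2 Preliminaries

For $S\subseteq V$, set $I_S=\bigotimes_{k\in S}I_k$. Let $d_k=\dim O_k$, and define maps on $L(O)$ by

$$E_k(y)=\frac{1_{O_k}}{d_k}\otimes\operatorname{Tr}_{O_k}y,\qquad D_S=\prod_{k\in S}(\mathrm{id}-E_k).$$

These are commuting orthogonal projections for the Hilbert–Schmidt product. An operator $y$ acts trivially on $O_k$ if and only if $E_k(y)=y$.

If $(x_k)$ is a family of pairwise commuting operators, we write $x_S=\prod_{k\in S}x_k$, with $x_\emptyset=1$. The maps $\operatorname{ad}(x_k):y\mapsto x_ky-yx_k$ then commute, and we denote by $\operatorname{ad}^x_S$ their composition over $k\in S$. Expanding it gives

$$\operatorname{ad}^x_S(y)=\sum_{K\subseteq S}(-1)^{|K|}\,x_{S\setminus K}\;y\;x_K. \tag{1}$$

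The first lemma is a form of the known linear description of processes [2, 9]. We include its proof.

**Lemma 1** *A channel with dual $\Phi$ is a process if and only if $D_S(\Phi(X))=0$ for all nonempty $S\subseteq V$ and all $X\in L(I_S)$.*

**Proof** – Write $M_k=1/d_k+Z_k$. The admissible $Z_k$ form a neighborhood of zero in the space of Hermitian operators with $\operatorname{Tr}_{O_k}Z_k=0$. The quantity $\operatorname{Tr}(W\bigotimes_kM_k)$ is affine in each $Z_k$, and equals one when all the $Z_k$ vanish. So $W$ is a process if and only if $\operatorname{Tr}(W\bigotimes_{k\in S}Z_k)=0$ for all nonempty $S$ and all such $Z_k$.

The complex span of the $Z_k$ is spanned by the operators $X_k\otimes\tau_k$, with $X_k\in L(I_k)$ and $\tau_k\in L(O_k)$ traceless. Since transposition preserves the trace, the condition becomes

$$\operatorname{Tr}(\Phi(X)\,\tau_S)=0\qquad (S\neq\emptyset,\ X\in L(I_S),\ \tau_k\text{ traceless}).$$

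We have $L(I_S)\subseteq L(I_T)$ when $S\subseteq T$. Hence it is equivalent to require $\operatorname{Tr}(\Phi(X)\tau_T)=0$ for all $X\in L(I_S)$ and all $T\supseteq S\ne\emptyset$. These operators $\tau_T$ span the range of $D_S$, which is closed under adjoints, and the lemma follows. $\square$

**Lemma 2** *Let $y\in L(O)$ and $S\subseteq V$. Then $D_S(y)=0$ if and only if $\operatorname{ad}^t_S(y)=0$ for all choices of $t_k\in L(O_k)$, $k\in S$.*

**Proof** – The map $\operatorname{ad}(t_k)$ vanishes on the range of $E_k$ and commutes with $E_l$ for $l\ne k$. So $\operatorname{ad}^t_S=\operatorname{ad}^t_S\circ D_S$, which gives one implication.

For the other, recall that $E_k(y)$ is the average of $u_k^\dagger yu_k$ over the $d_k^2$ clock-and-shift unitaries $u_k$ of $O_k$. Thus $(\mathrm{id}-E_k)(y)$ is the average of $u_k^\dagger\operatorname{ad}(u_k)(y)$. Operators on different factors commute, so $D_S(y)$ is the average of $u_S^\dagger\operatorname{ad}^u_S(y)$ over independent choices of the $u_k$. $\square$

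A *commuting system* is a family $(\mathcal S_k)_{k\in V}$ of linear subspaces of $L(O)$, each containing $1$, such that every element of $\mathcal S_k$ commutes with every element of $\mathcal S_l$ when $k\neq l$. Two elements of the same $\mathcal S_k$ need not commute. We will study the following property of commuting systems:

$$D_S(a_S)=0\quad\text{for all nonempty } S\subseteq V \text{ and all } a_k\in\mathcal S_k. \tag{$\mathfrak P$}$$

Consider a channel whose Choi operator is a product $W=\rho_1\cdots\rho_n$ as in the Markov condition. Let $\Phi_k:L(I_k)\to L(O)$ be the dual of the $k$-th channel, and let $\mathcal S_k$ be its range. For $k\neq l$, $X_k\in L(I_k)$ and $X_l\in L(I_l)$, we have

$$\operatorname{Tr}_{I_k\otimes I_l}\big((X_k\otimes X_l)\,\rho_k\rho_l\big)=\Phi_k(X_k)^{\mathsf T}\,\Phi_l(X_l)^{\mathsf T}.$$

Since $\rho_k\rho_l=\rho_l\rho_k$, it follows that $(\mathcal S_k)$ is a commuting system. The same computation with all the factors gives

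$$\Phi(X_1\otimes\cdots\otimes X_n)=\Phi_1(X_1)\cdots\Phi_n(X_n). \tag{2}$$

By Lemma 1, $W$ is therefore a process if and only if $(\mathcal S_k)$ has the property $\mathfrak P$.

## 3 Proof of Theorem 3

**Lemma 3** *Let $(a_k)_{k\in V}$ and $(t_k)_{k\in V}$ be two families of operators, each of them pairwise commuting. Then $\operatorname{ad}^t_S(a_S)=0$ for all nonempty $S\subseteq V$ if and only if $\operatorname{ad}^a_S(t_S)=0$ for all nonempty $S\subseteq V$.*

**Proof** – Suppose that at least one of $\operatorname{ad}^t_S(a_S)$ and $\operatorname{ad}^a_S(t_S)$ is nonzero for some nonempty $S$, and take such a set $S$ minimal for inclusion. It is enough to show that both operators are nonzero.

**Claim 1** *If $K$ is a proper subset of $S$, then $\operatorname{ad}^a_S(t_K)=0$ and $\operatorname{ad}^t_S(a_K)=0$.*

*Proof* – If $K$ is empty, then $t_K=a_K=1$ and the claim is clear. Otherwise $\operatorname{ad}^a_K(t_K)=0$ by the minimality of $S$, and so

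$$\operatorname{ad}^a_S(t_K)=\operatorname{ad}^a_{S\setminus K}\big(\operatorname{ad}^a_K(t_K)\big)=0.$$

The second equality is symmetric. $\square$

**Claim 2** $\operatorname{ad}^t_S(a_S)=(-1)^{|S|}\operatorname{ad}^a_S(t_S)$.

*Proof* – We compute in two ways the sum

$$\Sigma=\sum_{J,K\subseteq S}(-1)^{|J|+|K|}\;t_{S\setminus K}\;a_{S\setminus J}\;t_K\;a_J.$$

Summing first over $J$, and using (1) and Claim 1, we get

$$\Sigma=\sum_{K\subseteq S}(-1)^{|K|}\,t_{S\setminus K}\operatorname{ad}^a_S(t_K)=(-1)^{|S|}\operatorname{ad}^a_S(t_S).$$

Summing first over $K$, we get in the same way

$$\Sigma=\sum_{J\subseteq S}(-1)^{|J|}\operatorname{ad}^t_S(a_{S\setminus J})\,a_J=\operatorname{ad}^t_S(a_S).$$

$\square$

By Claim 2, the two operators agree up to sign, so both are nonzero. $\square$

**Remark.** The Boolean case explains the lemma. Let $f=(f_1,\dots,f_n)$ map $\{0,1\}^n$ to itself, let $a_k$ be the diagonal operator with entries $f_k(x)$, and let $t_k$ flip the $k$-th bit. Write $\overline x^S$ for the point obtained from $x$ by flipping the bits in $S$. Then

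$$\operatorname{ad}^a_S(t_S)\,|x\rangle=\prod_{k\in S}\big(f_k(\overline x^S)-f_k(x)\big)\;|\overline x^S\rangle .$$

So this operator detects antipodal points of a face at which all the components of $f$ indexed by $S$ differ. The absence of such pairs is the condition of Szabó and Welzl for unique sink orientations [12]. In Claim 2, minimality removes every term except the antipodal one.

**Lemma 4** *Let $(\mathcal S_k)$ be a commuting system, and let $\mathcal A_k$ be the algebra generated by $\mathcal S_k$. If $(\mathcal S_k)$ has the property $\mathfrak P$, then so does $(\mathcal A_k)$.*

**Proof** – By Lemmas 2 and 3, a commuting system has the property $\mathfrak P$ if and only if it has the following property:

$$\operatorname{ad}^a_S(t_S)=0\quad\text{for all nonempty } S\subseteq V,\text{ all } a_k\in\mathcal S_k\text{ and all }t_k\in L(O_k). \tag{$\mathfrak Q$}$$

We replace the spaces by the algebras one at a time. Replacing $\mathcal S_k$ by $\mathcal A_k$ gives again a commuting system, so it suffices to check that this step preserves $\mathfrak Q$.

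Only the sets $S$ that contain $k$ are affected. Fix such a set, the operators $t_l$ for $l\in S$, and the operators $a_l$ for $l\in S\setminus\{k\}$. Set

$$y=\operatorname{ad}^a_{S\setminus\{k\}}(t_S).$$

The property $\mathfrak Q$ says that $y$ commutes with every element of $\mathcal S_k$. Then $y$ commutes with every element of $\mathcal A_k$, as required. $\square$

In the rest of this section, $W=\rho_1\cdots\rho_n$ is a process that is Markov for $G$. The maps $\Phi_k$ and the spaces $\mathcal S_k$ are as in Section 2, and $\mathcal A_k$ is the algebra generated by $\mathcal S_k$. This algebra contains $1$, is closed under adjoints, and acts trivially on $O_l$ for every $l\notin\mathrm{Pa}(k)$.

A *local dilation* of $\Phi_k$ consists of a space $\Lambda_k=I_k\otimes K_k$, a state $\sigma_k$ on $\Lambda_k$, and a unitary

$$U_k\in\mathcal A_k\otimes L(\Lambda_k)$$

such that

$$\operatorname{Tr}_{\Lambda_k}\big(\sigma_k\,U_k^\dagger XU_k\big)=\Phi_k(X)\qquad(X\in L(I_k)). \tag{7}$$

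The next lemma is the standard Stinespring construction, carried out inside $\mathcal A_k$.

**Lemma 5** *Each $\Phi_k$ has a local dilation.*

**Proof** – Let $|1\rangle,\dots,|m\rangle$ be the basis of $I_k$. By complete positivity, the block matrix $\big(\Phi_k(|i\rangle\langle j|)\big)_{i,j}$ is positive semidefinite, and its entries lie in $\mathcal A_k$. Its square root $(r_{ij})$ is a polynomial in it. Hence $r_{ij}\in\mathcal A_k$ and

$$\Phi_k(|i\rangle\langle j|)=\sum_{s=1}^m r_{si}^\dagger r_{sj}.$$

Let $K_k$ have the basis $|0\rangle,\dots,|m\rangle$, and set $e=|1\rangle\otimes|0\rangle\in\Lambda_k$. Define $Q,R:O\to O\otimes\Lambda_k$ by

$$Q\psi=\psi\otimes e,\qquad R\psi=\sum_{j,s=1}^m r_{sj}\psi\otimes|j\rangle\otimes|s\rangle .$$

Then $R^\dagger XR=\Phi_k(X)$ for all $X\in L(I_k)$. In particular $R$ is an isometry. So is $Q$, and $R^\dagger Q=0$. Thus $(R-Q)^\dagger(R-Q)=2$, and

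$$U_k=1-(R-Q)(R-Q)^\dagger$$

is a unitary reflection with $U_kQ=R$. It belongs to $\mathcal A_k\otimes L(\Lambda_k)$, and (7) holds with $\sigma_k=|e\rangle\langle e|$. $\square$

**Lemma 6** *Choose any local dilations of $\Phi_1,\dots,\Phi_n$, and set $F=O\otimes K_1\otimes\cdots\otimes K_n$, so that $O\otimes\Lambda=I\otimes F$ after reordering the factors. Then $U=U_1\cdots U_n$ is a unitary process satisfying (a) and (b).*

**Proof** – The $U_k$ commute pairwise, because the algebras $\mathcal A_k$ do and the $\Lambda_k$ are distinct factors. For $l\neq k$, the unitary $U_l$ also commutes with $L(I_k)$. Hence

$$U^\dagger X_kU=U_k^\dagger X_kU_k\in\mathcal A_k\otimes L(\Lambda_k)\qquad(X_k\in L(I_k)). \tag{8}$$

This proves (b). From (8), (7) and (2) we obtain

$$\operatorname{Tr}_\Lambda\Big(\big(\textstyle\bigotimes_k\sigma_k\big)\,U^\dagger\big(\bigotimes_kX_k\big)U\Big)=\prod_k\Phi_k(X_k)=\Phi\big(\bigotimes_kX_k\big),$$

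and (a) follows by linearity.

It remains to show that $U$ is a process. We apply Lemma 1 to the $2n+1$ vertices. Let $T$ be a nonempty set of these vertices, and let $X$ be an operator on their inputs. We must prove that $D_T(U^\dagger XU)=0$.

If $T$ contains the leaf, then $D_T=0$, since the output of the leaf is one-dimensional. Otherwise, let $S=T\cap V$. The inputs of the roots are one-dimensional, so $X\in L(I_S)$. If $S$ is empty, then $U^\dagger XU$ is a scalar, and $D_T$ annihilates it.

Suppose that $S$ is not empty. By (8), $U^\dagger XU$ is a sum of operators of the form

$$a_S\otimes Y,\qquad a_k\in\mathcal A_k,\quad Y\in L(\Lambda).$$

Since $W$ is a process, $(\mathcal S_k)$ has the property $\mathfrak P$. By Lemma 4, so does $(\mathcal A_k)$. Thus $D_S(a_S)=0$ in each term, and so $D_S(U^\dagger XU)=0$. As $D_T=D_{T\setminus S}\circ D_S$, we are done. $\square$

Theorem 3 follows from Lemmas 5 and 6.

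## 4 Proof of Theorem 4

Let $\rho_k$ be the diagonal operator with entries $P_k(i_k\mid o_{\mathrm{Pa}(k)})$. These operators commute, so $\kappa$ is Markov for $G$. By Lemma 6, it is enough to find local dilations in which $U_k$ is a permutation matrix and $\sigma_k$ is diagonal.

Label the basis of $I_k$ by $\mathbb Z_m$. For each basis element $o$ of $O$, let $p_o$ be the distribution $P_k(\cdot\mid o_{\mathrm{Pa}(k)})$ on $\mathbb Z_m$, and let $\mathcal P$ be the finite set of distributions obtained in this way. Then

$$\Phi_k(X)=\sum_o\Big(\sum_i p_o(i)X_{ii}\Big)|o\rangle\langle o| .$$

For each $p\in\mathcal P$, the projection onto the span of the $|o\rangle$ with $p_o=p$ belongs to $\mathcal A_k$. Indeed, by interpolation on the finite set $\mathcal P$, it is a polynomial in the operators $\Phi_k(|i\rangle\langle i|)$.

Let $K_k$ have a basis indexed by the maps $g:\mathcal P\to\mathbb Z_m$, and set

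$$U_k\,|o,i,g\rangle=|o,\;i+g(p_o),\;g\rangle,\qquad \sigma_k=|0\rangle\langle0|\otimes\sum_g\Big(\prod_{p\in\mathcal P}p(g(p))\Big)|g\rangle\langle g| .$$

The permutation $U_k$ is controlled by the projections above, so it belongs to $\mathcal A_k\otimes L(\Lambda_k)$. In the state $\sigma_k$, the value $g(p_o)$ has distribution $p_o$, which gives (7). This proves the first assertion.

The Choi operator of $U$ has as its diagonal the indicator of the graph of the underlying bijection. Taking diagonal operators $M_k$ in the definition of a process shows that this bijection is a classical process. It remains one when the outputs of the roots are fixed and the leaf is discarded. So, for every choice of $g_1,\dots,g_n$, the map

$$o\mapsto\big(g_k(P_k(\cdot\mid o_{\mathrm{Pa}(k)}))\big)_{k\in V}$$

is a deterministic process. By (a), $\kappa$ is the average of these processes over independent choices of the $g_k$. $\square$

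## 5 Proof of Theorem 5

*$1\Rightarrow2$.* We use the model proposed in [13], and we only need Lemma 1 to show that it is a process. The basis of $O_l$ consists of the successors of $l$ and one more symbol $\bot$. The basis of $I_k$ is $\{0,1\}$, and $k$ receives $1$ exactly when all its predecessors output $k$. The operators $\rho_k$ are diagonal, so they commute, and the range of $\Phi_k$ is spanned by $1$ and

$$q_k=\bigotimes_{l\in\mathrm{Pa}(k)}|k\rangle\langle k|_{O_l}.$$

The operator $q_k$ acts nontrivially on $O_l$ for every $l\in\mathrm{Pa}(k)$, which gives faithfulness. To establish $\mathfrak P$, it suffices to prove that $D_S(q_J)=0$ whenever $J\subseteq S$ and $S\neq\emptyset$.

This is clear if $J$ is empty. If two distinct vertices of $J$ have a common predecessor, then $q_J=0$. In the remaining case, condition 1 implies that the subgraph induced by $J$ has no circuit. So some $l\in J$ has no successor in $J$. Then $q_J$ acts trivially on $O_l$, and $D_S(q_J)=0$ because $l\in S$.

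*$2\Rightarrow3$.* Apply Theorem 3 to a faithful model. If some arc $l\to k$ were not an influence, then by (a) the range of $\Phi_k$ would act trivially on $O_l$. This contradicts faithfulness.

*$3\Rightarrow1$.* This implication is essentially the necessary condition of [13]. Suppose that $G$ has a circuit, with vertex set $S$, in which no two distinct vertices have a common predecessor. For $k\in S$, let $k^-$ be the vertex that precedes $k$ on the circuit. Choose $X_k\in L(I_k)$ such that $b_k=U^\dagger X_kU$ acts nontrivially on $O_{k^-}$.

By (b), the operators $b_k$, $k\in S$, act on pairwise disjoint sets of tensor factors. In particular $b_k$ is the only one that acts on $O_{k^-}$. Therefore

$$D_S\Big(U^\dagger\big(\textstyle\bigotimes_{k\in S}X_k\big)U\Big)=\prod_{k\in S}(\mathrm{id}-E_{k^-})(b_k).$$

The right-hand side is a tensor product of nonzero operators, so it is not zero. This contradicts Lemma 1. $\square$

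## References

[1] J.-M. A. Allen, J. Barrett, D. C. Horsman, C. M. Lee and R. W. Spekkens, Quantum common causes and quantum causal models, *Phys. Rev. X* 7 (2017), 031021.

[2] M. Araújo, C. Branciard, F. Costa, A. Feix, C. Giarmatzi and Č. Brukner, Witnessing causal nonseparability, *New J. Phys.* 17 (2015), 102001.

[3] M. Araújo, A. Feix, M. Navascués and Č. Brukner, A purification postulate for quantum mechanics with indefinite causal order, *Quantum* 1 (2017), 10.

[4] J. Barrett, R. Lorenz and O. Oreshkov, Quantum causal models, arXiv:1906.10726, 2019.

[5] J. Barrett, R. Lorenz and O. Oreshkov, Cyclic quantum causal models, *Nat. Commun.* 12 (2021), 885.

[6] Ä. Baumeler and S. Wolf, The space of logically consistent classical processes without causal order, *New J. Phys.* 18 (2016), 013036.

[7] Ä. Baumeler and S. Wolf, Device-independent test of causal order and relations to fixed-points, *New J. Phys.* 18 (2016), 035014.

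[8] V. Bosshard and B. Gärtner, Pseudo unique sink orientations, arXiv:1704.08481, 2017.

[9] O. Oreshkov, F. Costa and Č. Brukner, Quantum correlations with no causal order, *Nat. Commun.* 3 (2012), 1092.

[10] A. Richard, Local negative circuits and fixed points in Boolean networks, arXiv preprint, 2009.

[11] A. Richard, Fixed point theorems for Boolean networks expressed in terms of forbidden subnetworks, *Theoret. Comput. Sci.* 583 (2015), 1–26.

[12] T. Szabó and E. Welzl, Unique sink orientations of cubes, *Proc. 42nd IEEE Symposium on Foundations of Computer Science* (2001), 547–555.

[13] E.-E. Tselentis and Ä. Baumeler, Admissible causal structures and correlations, *PRX Quantum* 4 (2023), 040307.
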